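\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}

\begin{document}

\title[Alexandrov's theorem for non-radial weights]{A sharp Alexandrov theorem for a class of non-radial weights and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the isoperimetric problem on $\R^N_+$ with perimeter density $|x|^kx_N^\alpha$ and volume density $|x|^lx_N^\alpha$, for subcritical exponents. We prove that the half-balls centered at the origin are the only bounded smooth critical sets if and only if they are stable. No minimality or starshapedness is assumed, and the boundary may have an arbitrary singularity at the origin. We also find a second threshold: all critical sets are bounded by radial graphs over the whole half-sphere if and only if $l<k$. Both results hold, and are new, also for the densities $|x|^k$ and $|x|^l$ on $\R^N$, $N\ge3$. Sharp isoperimetric and Caffarelli-Kohn-Nirenberg type inequalities follow.

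\medskip
\noindent{\sl Key words: soap bubble theorem, weighted mean curvature, symmetry breaking, isoperimetric inequality}

\noindent{\sl 2020 Mathematics Subject Classification:} 53C42, 53C24, 49Q20, 35B06, 46E35
\end{abstract}
\maketitle

\section{Introduction}

Isoperimetric problems with different densities for perimeter and volume have been studied intensively, one reason being that they govern the symmetry of extremals in the Caffarelli-Kohn-Nirenberg inequalities. The model case is $\R^N$ with perimeter density $|x|^k$ and volume density $|x|^l$. For $k\ge0$ it was conjectured that the balls centered at the origin are minimizers as long as they are stable (see \cite{DHHT}, \cite{ABCMP1}). The argument in \cite{DG} needs an additional convexity assumption. The conjecture was proved by McGillivray \cite{McG} for $N=2$, and recently by Fan, Li and Zhang \cite{FLZ} for $N\ge3$.

Alvino, Brock, Chiacchio, Mercaldo and Posteraro \cite{ABCMP} considered the non-radial densities $|x|^kx_N^\alpha$ and $|x|^lx_N^\alpha$ on $\R^N_+=\{x_N>0\}$. They showed that the isoperimetric constant vanishes unless $l\frac{N+\alpha-1}{N+\alpha}\le k$, that the centered half-balls are stable exactly when
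\begin{equation}\label{stab}
l+1\le k+\frac{N+\alpha-1}{k+N+\alpha-1},
\end{equation}
and that they are minimizers in a smaller range of the parameters.

In the absence of weights, balls are not just the only minimizers. By Alexandrov's soap bubble theorem \cite{Al} they are the only bounded connected smooth critical points. In the same spirit, Dolbeault, Esteban and Loss \cite{DEL} proved that for the quadratic Caffarelli-Kohn-Nirenberg inequalities the stability of the radial solution excludes all other positive critical points. We ask whether this is also true for the weighted isoperimetric problem:

\medskip
\noindent{\sl Find all bounded smooth sets $\Omega\subset\R^N_+$ such that, for some $\lambda\in\R$,}
\begin{equation}\label{EL0}
H_{\partial\Omega}+k\,\frac{x\cdot{\bf n}}{|x|^2}+\alpha\,\frac{{\bf n}_N}{x_N}=\lambda|x|^{l-k}\qquad\mbox{on }\partial\Omega\cap\R^N_+ .
\end{equation}

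Here ${\bf n}$ is the exterior normal and $H_{\partial\Omega}$ is the sum of the principal curvatures. We call such sets {\sl critical}. By smooth we mean that the even extension of $\Omega$ across $\{x_N=0\}$ has a $C^3$ boundary away from the origin. Nothing is required at the origin, and $\Omega$ need not be connected. When $\alpha=0$, we replace $\R^N_+$ by $\R^N$ and half-balls by balls, and no symmetry is imposed. We say that $\Omega$ is an {\sl entire radial subgraph} if it is given by $|x|<\rho(x/|x|)$, with $\rho$ positive and $C^3$ on $\Sp^{N-1}$. Our main result reads as follows.

\begin{theorem}\label{main}
Let $N\ge2$, $\alpha\ge0$, $N+\alpha>2$, $l+N+\alpha>0$ and
\begin{equation}\label{subcrit}
l\,\frac{N+\alpha-1}{N+\alpha}<k .
\end{equation}
{\bf (i)} The half-balls centered at the origin are the only critical sets if and only if \eqref{stab} holds.
\\
{\bf (ii)} Every critical set is an entire radial subgraph if and only if $l<k$.
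\\
{\bf (iii)} If $l=k$, the critical sets which are not entire radial subgraphs are the half-balls whose spherical boundary passes through the origin, and the unions of two such half-balls with opposite centers.
\end{theorem}

The rigidity in {\bf (i)} remains true when $k<0$ and equality holds in \eqref{subcrit}. It also holds for monomial weights in an orthant (see Theorem \ref{rigid}).

The closest earlier result is contained in \cite{FLZ}, where $\alpha=0$. There it is proved, with Bochner's formula, that critical {\sl radial graphs} are spheres at the stability threshold. That the boundary of a minimizer is a radial graph is obtained from symmetrization and from the sign of the second variation. Neither tool is available for a general critical set, whose boundary may a priori have any topology. Stable hypersurfaces for a single homogeneous density were classified in \cite{CR} under a curvature-dimension condition. Alexandrov theorems are known in certain warped products \cite{Br}, and for certain radial densities such as $e^{|x|^2/4}$ (see \cite{BX}, \cite{JS}). For our weights the natural curvature-dimension condition fails before the threshold \eqref{stab} is reached (see \cite[Section 1]{FLZ}).

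Our proof uses inversions in the spheres centered at the origin (for reflections in spheres see also \cite{McC}). Equation \eqref{EL0} is not invariant under these maps. If $k<l+1$, the error has the wrong sign wherever the angle function $c=x\cdot{\bf n}/|x|$ is small. The main observation is that the part of the boundary which has already been reflected is a graph, and that on such a graph the maximum principle gives a lower bound for $c$ which is just large enough to continue the reflection. This proves starshapedness. The same bound is then used to study the origin. Finally, we compare $c$ with the solutions of a nonlinear first order equation, chosen so that no loss occurs at the threshold. Estimates of a gradient by a function of the height have a long history; we were guided by Serrin's height estimate \cite{Se}, the $P$-functions of \cite{PP} and Kr\"oger's comparison theorem \cite{Kr}.

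The estimates for $c$ are proved in Section 3. The ``only if'' parts of Theorem \ref{main} are proved in Section 4, and the remaining parts in Section 5. In Section 6 we deduce that the inequalities of \cite{ABCMP} hold up to the threshold \eqref{stab}.

\section{Notation and preliminary results}

Since no extra work is involved, we allow an arbitrary monomial weight. Fix $\alpha_1,\dots,\alpha_N\ge0$ and put
$$
\alpha:=\sum_i\alpha_i,\qquad \sigma(x):=\prod_i|x_i|^{\alpha_i},\qquad O:=\{x:\ x_i>0\mbox{ whenever }\alpha_i>0\}.
$$
Theorem \ref{main} corresponds to $\alpha_1=\dots=\alpha_{N-1}=0$. From now on the index $i$ takes only values with $\alpha_i>0$. A set or a function is called {\sl even} if it is invariant under the reflections $x_i\mapsto-x_i$ for all these $i$. We set
\begin{equation}\label{param}
m:=N+\alpha-1,\quad K:=k+m,\quad \delta:=l+1-k,\quad \beta:=K-m\delta .
\end{equation}
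Then \eqref{stab} reads $K\delta\le m$, \eqref{subcrit} reads $\beta>0$, and $l<k$ reads $\delta<1$. We always assume
\begin{equation}\label{ass}
m>1,\qquad K+\delta=l+N+\alpha>0,\qquad \beta\ge0 .
\end{equation}
In particular $K>0$, since $(m+1)K=\beta+m(K+\delta)$.

Let $E\subset\R^N\setminus\{0\}$ be a nonempty, bounded, even, open set. Assume that $\Sigma:=\partial E\setminus\{0\}$ is a $C^3$ hypersurface and that $E$ lies locally on one side of $\Sigma$. We call $E$, and also $\Omega=E\cap O$, a {\sl critical set} if
\begin{equation}\label{EL}
H_{\partial E}+k\,\frac{x\cdot{\bf n}}{|x|^2}+\sum_i\alpha_i\frac{{\bf n}_i}{x_i}=\lambda|x|^{l-k}\qquad\mbox{on }\Sigma\cap O .
\end{equation}
This is the Euler equation for $P(\Omega):=\int_{\partial\Omega\cap O}|x|^k\sigma\,d\mathcal H_{N-1}$ when the volume $V(\Omega):=\int_\Omega|x|^l\sigma\,dx$ is prescribed.

We write $x=e^t\theta$, and regard $E$ as a subset of the cylinder $\R\times\Sp^{N-1}$ {\sl with the product metric}. Closures are taken in the cylinder. Thus $\Sigma$ is closed, and $t$ is bounded from above on it. Let $\nu$ be the exterior unit normal, $A=\nabla\nu$ the shape operator, and $\nabla$, $\Delta$ the gradient and the Laplacian of $\Sigma$, all in this metric. We put
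$$
c:=\langle\nu,\partial_t\rangle,\quad s:=|\nabla t|=\sqrt{1-c^2},\quad \kappa_i:=\frac{\partial_\nu\theta_i}{\theta_i},\quad w:=\lambda e^{\delta t},
$$
$$
H:=\operatorname{tr}A+\sum_i\alpha_i\kappa_i,\qquad \|A\|^2:=|A|^2+\sum_i\alpha_i\kappa_i^2,
$$
$$
\Delta_\sigma v:=\Delta v+\sum_i\frac{\alpha_i}{\theta_i}\langle\nabla\theta_i,\nabla v\rangle,\qquad Lv:=\Delta_\sigma v+K\langle\nabla t,\nabla v\rangle .
$$
The Euclidean shape operator is $e^{-t}(A+c\,{\rm Id})$. Moreover ${\bf n}_i/x_i=e^{-t}(\kappa_i+c)$ and $x\cdot{\bf n}=e^tc$. Hence \eqref{EL} becomes
\begin{equation}\label{cyl}
H=w-Kc .
\end{equation}

At a point of $\Sigma$ with $\theta_i=0$, the vector $e_i$ is tangent to $\Sigma$ by symmetry. If $v$ is even and $C^2$, the singular terms above extend continuously to such a point, with the values
\begin{equation}\label{limit}
\kappa_i=\langle Ae_i,e_i\rangle,\qquad \theta_i^{-1}\langle\nabla\theta_i,\nabla v\rangle=\nabla^2v(e_i,e_i).
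\end{equation}
So \eqref{cyl} and the identities below hold on all of $\Sigma$. Also, $Lv\ge0$ at every local minimum of an even $C^2$ function $v$.

\begin{lemma}\label{ident}
For a critical set we have $\lambda>0$, $\nabla c=A\nabla t$, $\nabla^2t=-cA$, and
\begin{align}
Lt&=Ks^2-cH=K-wc,\label{Lt}\\
Lc&=\delta ws^2-\big(\|A\|^2+(m-1)s^2\big)c .\label{Lc}
\end{align}
\end{lemma}

{\sl Proof:} Differentiating the parallel field $\partial_t=\nabla t+c\nu$ we find $\nabla c=A\nabla t$ and $\nabla^2t=-cA$. Since $\langle\nabla\theta_i,\nabla t\rangle=-c\,\partial_\nu\theta_i$, we get \eqref{Lt}. The Codazzi equation gives
$$
\Delta c=\langle\nabla\operatorname{tr}A,\nabla t\rangle-\big(|A|^2+(N-2)s^2\big)c .
$$
The Hessian of $\log|\theta_i|$ on the cylinder vanishes on $\partial_t$, and its value at $(\nu,\nu)$ is $-s^2-\kappa_i^2$. Therefore
$$
\langle\nabla\kappa_i,\nabla t\rangle=(s^2+\kappa_i^2)c+\theta_i^{-1}\langle\nabla\theta_i,\nabla c\rangle .
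$$
Thus $\Delta_\sigma c=\langle\nabla H,\nabla t\rangle-(\|A\|^2+(m-1)s^2)c$, and \eqref{Lc} follows from \eqref{cyl}. At a highest point of $\Sigma$ we have $c=1$ and $Lt\le0$, so that $w\ge K>0$ there. \hfill$\Box$

\medskip
Hopf's maximum principle is not affected by the singular coefficients.

\begin{lemma}\label{hopf}
Let $v\in C^2(\Sigma)$ be even, $z\in\Sigma$ and $v(z)=0$.
\\
{\bf (a)} If $v\ge0$ and $Lv\le C(|\nabla v|+v)$ near $z$, then $v=0$ near $z$.
\\
{\bf (b)} Assume that $\nabla t(z)\ne0$, and that $v>0$ and $Lv\le C(|\nabla v|+v)$ at the points near $z$ with $t>t(z)$. Then $\langle\nabla v,\nabla t\rangle>0$ at $z$.
\end{lemma}

{\sl Proof:} Let $I=\{i:\theta_i(z)=0\}$. Choose coordinates $y$ on $\Sigma$, centered at $z$, such that $y_i=\theta_i$ for $i\in I$, while the other coordinates are invariant under the corresponding reflections. In case (b) let $t-t(z)$ be one of them. For $i\in I$ and $j\ne i$ the coefficient $g^{ij}$ of the inverse metric is odd in $y_i$. Hence the inequality can be written as
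$$
\mathcal Mv:=\sum_{j,j'}g^{jj'}v_{jj'}+\sum_jb^jv_j+\sum_{i\in I}\alpha_ig^{ii}\frac{v_i}{y_i}-Cv\le0,
$$
with bounded $b^j$, where $v_i/y_i$ means $v_{ii}$ if $y_i=0$.

Let $Q=\{y_i\ge0,\ i\in I\}$. Let $y^0\in Q$ satisfy $v(y^0)>0$, and suppose that $v\ge0$ and $\mathcal Mv\le0$ in $B_R(y^0)$. Put $h=e^{-\mu|y-y^0|^2}-e^{-\mu R^2}$, and fix $r<R$ with $v>0$ on $\overline{B_r(y^0)}$. In $Q$ we have $h_i/y_i\ge-2\mu e^{-\mu|y-y^0|^2}$. So for large $\mu$ we have $\mathcal Mh>0$, wherever it is defined, on $Q'=Q\cap\{r\le|y-y^0|\le R\}$. For small $\varepsilon>0$ the function $v-\varepsilon h$ is nonnegative on the two spheres. It cannot attain its minimum over $Q'$ between the spheres at a point with $y_i=0<y_i^0$, because there $\partial_i(v-\varepsilon h)=-\varepsilon h_i<0$. A negative minimum at any other point would be a full local minimum, by symmetry, and this contradicts $\mathcal M(v-\varepsilon h)<0$. Hence $v\ge\varepsilon h$ on $Q'$.

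If (a) were false, we could take $|y^0|<R$ and obtain $v(z)>0$. In case (b) we take $y^0$ on the $t$-axis and $R=|y^0|$. Then the derivative of $v$ along this axis is positive at $z$. The other derivatives vanish, since $v\ge0$ on $\{t=t(z)\}$ near $z$. \hfill$\Box$

\section{Comparison functions for the angle}

In this section $E$ is a critical set. For $0\le c<1$ define
$$
\psi(c):=(1-c^2)^{-1-m/2}\int_c^1(1-y^2)^{m/2}\,dy .
$$
A linear substitution gives
$$
\psi(c)=(1+c)^{-1-m/2}\int_0^1y^{m/2}\big(2-(1-c)y\big)^{m/2}\,dy,
$$
so $\psi$ is smooth and positive on $[0,1]$. We extend it to a smooth function on $\R$ with compact support and put $\chi(c):=(1-c^2)\psi(c)$. Then
\begin{equation}\label{chi}
\chi'(c)=-1+mc\,\psi(c)\qquad\mbox{on }[0,1].
\end{equation}
We will compare the angle function with the solutions $\Gamma=\Gamma(t)$ of
\begin{equation}\label{ode}
m\Gamma'=w-K\Gamma+(m-1)\,\eta\,\chi(\Gamma),\qquad\mbox{where }\eta=0\mbox{ or }\eta=\beta .
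\end{equation}
They exist for all $t\in\R$. Given such a solution, we set $\zeta:=\eta\,\psi(\Gamma)$ and
\begin{equation}\label{D}
D:=\begin{cases}(m-K\delta)\Gamma+\beta\,\Gamma'&\mbox{if }\eta=0,\\[2pt]
(m-K\delta)\Gamma+\beta\,\chi(\Gamma)\big((m-1)\delta+m\zeta\Gamma\big)&\mbox{if }\eta=\beta .\end{cases}
\end{equation}
The purpose of $\chi$ is to remove the term $\beta\Gamma'$, which in general has no sign.

\begin{lemma}\label{key}
At all points of $\Sigma$ with $c\ge0$, the function $v:=c-\Gamma(t)$ satisfies
\begin{equation}\label{Lv}
Lv+2\zeta c\,\langle\nabla t,\nabla v\rangle\le F(t,c),
\end{equation}
where, with $s^2=1-c^2$ and $H=w-Kc$,
\begin{align*}
F(t,c):={}&s^2\big[\delta w-(m-1)c-(K+2\zeta c)\Gamma'-\Gamma''\big]\\
&+c\Big[\Gamma'H+\zeta^2s^4-\frac1m(H-\zeta s^2)^2\Big].
\end{align*}
Moreover, if $0\le\Gamma(t)\le1$, then
\begin{equation}\label{FG}
F(t,\Gamma)=-\frac{m-1}m\,(1-\Gamma^2)\,D .
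\end{equation}
\end{lemma}

{\sl Proof:} Since $m=N-1+\sum\alpha_i$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
|A-\zeta\,\nabla t\otimes\nabla t|^2+\sum_i\alpha_i\kappa_i^2\ge\frac1m(H-\zeta s^2)^2 .
\end{equation}
We have $\langle A\nabla t,\nabla t\rangle=\langle\nabla v,\nabla t\rangle+\Gamma's^2$, so this means
$$
\|A\|^2\ge2\zeta\langle\nabla v,\nabla t\rangle+2\zeta\Gamma's^2-\zeta^2s^4+\frac1m(H-\zeta s^2)^2 .
$$
We insert this in \eqref{Lc} and subtract $L\Gamma=\Gamma''s^2+\Gamma'(Ks^2-cH)$. The result is \eqref{Lv}.

To prove \eqref{FG}, let $c=\Gamma(t)$, and put $q:=\zeta s^2=\eta\chi(\Gamma)$ and $p:=\Gamma'-q$. Equation \eqref{ode} says that $H=mp+q$. Differentiating this, we get
$$
\delta w-K\Gamma'-\Gamma''=(m-1)p' .
$$
The second bracket in $F$ equals $(p+q)(mp+q)+q^2-mp^2=(m+1)pq+2q^2$, and $2\zeta s^2\Gamma'=2q(p+q)$. Hence
\begin{equation}\label{F1}
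F(t,\Gamma)=(m-1)\,s^2\,(p'-c+c\zeta p).
\end{equation}
By \eqref{chi} we have $q'=(-\eta+mc\zeta)(p+q)$. Since $w=Kc+mp+q$, it follows that
$$
mp'=\delta w-K\Gamma'-q'=\delta(Kc+mp+q)-(K-\eta+mc\zeta)(p+q),
$$
that is,
$$
-m(p'-c+c\zeta p)=(m-K\delta)c+(\beta-\eta)p+(K-\eta-\delta+mc\zeta)q .
$$
The right-hand side equals $D$ for both values of $\eta$. Now \eqref{FG} follows from \eqref{F1}. \hfill$\Box$

\begin{lemma}\label{dich}
Let $U\subset\Sigma$ be open and connected, and let $c>0$ and $c\ge\Gamma(t)$ on $U$. Assume that $D\ge0$ whenever $0<\Gamma\le1$. Then either $c>\Gamma(t)$ on $U$, or $c\equiv\Gamma(t)$ on $U$. In the latter case $s^2D\equiv0$ on $U$, and equality holds in \eqref{CS}.
\end{lemma}

{\sl Proof:} Near a zero of $v$ we have $0<\Gamma\le c\le1$, so that $F(t,c)\le F(t,\Gamma)+Cv\le Cv$. By \eqref{Lv} and Lemma \ref{hopf}(a), the zero set of $v$ is open and closed in $U$. If $v\equiv0$, then \eqref{Lv} and \eqref{FG} give $0\le F(t,\Gamma)\le0$. Since $m>1$ and $c>0$, the last assertions follow. \hfill$\Box$

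\medskip
Let $\delta>0$ and $\eta=0$. Then the solutions of \eqref{ode} are
\begin{equation}\label{explicit}
\Gamma=\Gamma_*-Me^{-Kt/m},\qquad\Gamma_*:=\frac w{K+m\delta},\qquad M\in\R,
\end{equation}
and for them
\begin{equation}\label{D0}
D=m(1-\delta^2)\,\Gamma+\beta\Big(\delta+\frac Km\Big)Me^{-Kt/m}.
\end{equation}
We also note that
\begin{equation}\label{slice}
\mbox{if $c\equiv1$ on an open subset of $\Sigma$, then $\Gamma_*<1$ there,}
\end{equation}
because $w=K$ on such a set, by \eqref{Lt}. We denote by $\Gamma_\tau$ the solution \eqref{explicit} which vanishes at $t=\tau$, that is,
\begin{equation}\label{Gtau}
\Gamma_\tau(t)=\frac{w(\tau)}{K+m\delta}\Big(e^{\delta(t-\tau)}-e^{-K(t-\tau)/m}\Big).
\end{equation}
The next lemma contains the two inequalities that make the reflection work.

\begin{lemma}\label{cap}
Let $\delta\le1$ and $(k,l)\ne(0,0)$. Assume that $c>0$ on $\Sigma_\tau:=\Sigma\cap\{t>\tau\}$. Then
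\begin{align}
2Kc&>w(t)-w(2\tau-t)&&\mbox{on }\Sigma_\tau,\label{cap1}\\
K\langle\nabla c,\nabla t\rangle&>\delta w&&\mbox{on }\Sigma\cap\{t=\tau,\ c=0\}.\label{cap2}
\end{align}
If $\delta>0$, we also have $c>\Gamma_\tau(t)$ on $\Sigma_\tau$.
\end{lemma}

{\sl Proof:} If $\delta\le0$, then \eqref{cap1} is trivial. Further, $Lc\le0$ on $\Sigma_\tau$ by \eqref{Lc}, and Lemma \ref{hopf}(b) gives \eqref{cap2}.

Let $\delta>0$. Consider the function $e^{Kt/m}(\Gamma_*-c)$ on the compact set $\overline{\Sigma_\tau}$. Where $t=\tau$ it is at most $M_\tau:=e^{K\tau/m}\Gamma_*(\tau)>0$. If $c\le\Gamma_\tau$ somewhere on $\Sigma_\tau$, then this function has a maximum $M\ge M_\tau$, attained at a point of $\Sigma_\tau$. The solution \eqref{explicit} with this $M$ satisfies $c\ge\Gamma$ on $\Sigma_\tau$, with equality at that point. Since $(k,l)\ne(0,0)$, we have $\delta<1$ or $\beta>0$. So \eqref{D0} shows that $D>0$ wherever $\Gamma>0$. By Lemma \ref{dich}, $c\equiv\Gamma\equiv1$ on a component of $\Sigma_\tau$. As $\Gamma<\Gamma_*$, this contradicts \eqref{slice}.

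Thus $c>\Gamma_\tau$ on $\Sigma_\tau$. Because $K\ge m\delta$, formula \eqref{Gtau} yields
$$
2K\Gamma_\tau(t)\ge w(\tau)\big(e^{\delta(t-\tau)}-e^{-\delta(t-\tau)}\big)=w(t)-w(2\tau-t)\qquad(t\ge\tau),
$$
and \eqref{cap1} follows. Finally, at a point with $t=\tau$ and $c=0$ we have $|\nabla t|=1$. By Lemma \ref{key} we may apply Lemma \ref{hopf}(b) to $c-\Gamma_\tau$. We obtain $\langle\nabla c,\nabla t\rangle>\Gamma_\tau'(\tau)=w/m\ge\delta w/K$. \hfill$\Box$

\section{Necessary conditions}

Here we assume $\delta>0$ and $\beta>0$, and we construct critical sets from a planar minimization problem. Let $\Pi=\R\times(0,\pi)$, with coordinates $(t,\varphi)$. Let $\omega(\varphi)$ be the multiple of $\sin^{m-1}\varphi$ with $\int_0^\pi\omega=1$. For $G\subset\Pi$ put
$$
\mathcal P(G):=\int_{\partial^*G\cap\Pi}e^{Kt}\omega\,d\mathcal H_1,\qquad\mathcal V(G):=\int_Ge^{(K+\delta)t}\omega\,dt\,d\varphi ,
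$$
and let
\begin{equation}\label{planar}
\mathcal I:=\inf\Big\{\frac{\mathcal P(G)}{\mathcal V(G)^\gamma}:\ 0<\mathcal V(G)<\infty\Big\},\qquad\gamma:=\frac K{K+\delta}<1 .
\end{equation}
The quotient is invariant under translations in $t$. Up to a constant factor, \eqref{planar} is our isoperimetric problem in the half-plane, with $\alpha=m-1$.

The first lemma is a case of Schwarz symmetrization in warped products (cf. \cite{MHH}). Let $\kappa_0:=\int_{\Sp^{N-1}\cap O}\sigma$.

\begin{lemma}\label{symm}
Let $\Omega\subset O$ have finite weighted volume and perimeter. Define $\Theta(t)\in[0,\pi]$ by
$$
\int_0^{\Theta(t)}\omega=f(t):=\frac1{\kappa_0}\int_{\{\theta:\,e^t\theta\in\Omega\}}\sigma,
$$
and let $G=\{\varphi<\Theta(t)\}$. Then $V(\Omega)=\kappa_0\mathcal V(G)$ and $P(\Omega)\ge\kappa_0\mathcal P(G)$.
\end{lemma}

{\sl Proof:} The first assertion is clear. On the convex set $\Sp^{N-1}\cap O$ we have
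$$
{\rm Ric}-\nabla^2\log\sigma=(m-1)g+\sum_i\alpha_i\,(d\log\theta_i)^2 ,
$$
and the last sum is at least $\alpha^{-1}(d\log\sigma)^2$ if $\alpha>0$. So the probability measure with density $\sigma/\kappa_0$ satisfies the condition $CD(m-1,m)$. The L\'evy-Gromov inequality for real $m$ (see \cite{Mi}, \cite{CM}) states that under this condition a set of measure $\int_0^\Theta\omega$ has perimeter at least $\omega(\Theta)$. Hence for every Borel set $J\subset\R$, the coarea formula and the divergence theorem on the cylinder give
$$
\int_{\partial^*\Omega\cap O\cap\{t\in J\}}s\,\sigma\ge\kappa_0\int_J\omega(\Theta)\,dt,\qquad
\int_{\partial^*\Omega\cap O\cap\{t\in J\}}|c|\,\sigma\ge\kappa_0|Df|(J).
$$
Since $s^2+c^2=1$, the $t$-marginal of the $\sigma$-weighted area of $\partial^*\Omega\cap O$ dominates $\kappa_0$ times the total variation of the vector measure $(\omega(\Theta)\,dt,Df)$. That total variation is the $t$-marginal of the $\omega$-weighted length of $\partial^*G$. It remains to integrate $e^{Kt}$. \hfill$\Box$

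\begin{lemma}\label{exist}
The infimum \eqref{planar} is attained by a set of the form $\{\varphi<\Theta(t)\}$. Every minimizer is, up to a null set, a critical set for $N=2$ and the weight $x_2^{m-1}$.
\end{lemma}

{\sl Proof:} {\it Step 1: Existence.} The divergence theorem gives $K\int_Ge^{Kt}\omega\le\mathcal P(G)$. In the half-plane $\{y>0\}$ one has
$$
\Big(\int|u|^{\frac{m+1}m}y^{m-1}\Big)^{\frac m{m+1}}\le C\int y^{m-1}|Du|
$$
for functions with bounded support (see \cite{MS}). We apply this near both sides of $\Pi$ to the characteristic function of $G$ times cutoff functions. For $\mu_j:=\int_{G\cap\{j<t<j+1\}}\omega$ we get $e^{Kj}\mu_j^{m/(m+1)}\le C\mathcal P(G)$. Therefore
$$
\mathcal V(G\cap\{j<t<j+1\})\le C\min\Big\{e^{(K+\delta)j},\ e^{-\beta j/m}\,\mathcal P(G)^{\frac{m+1}m}\Big\}.
$$
So a minimizing sequence with $\mathcal V=1$ loses no volume at $t=\pm\infty$. A minimizer exists by local compactness in $BV$ and lower semicontinuity, and $\mathcal I>0$. By Lemma \ref{symm}, applied in the half-plane, there is one of the stated form.

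{\it Step 2: Boundedness.} Let $G$ be any minimizer, $\mathcal V(G)=1$, and $f(T):=\mathcal V(G\cap\{t>T\})$. Cutting $G$ along $\{t=T\}$ we find, for a.e. $T$,
$$
\mathcal If^\gamma+\mathcal I(1-f)^\gamma\le\mathcal I+2e^{-\delta T}|f'| .
$$
Since $\gamma<1$, this gives $-f'\ge f^\gamma$ for large $T$. Hence $f$ vanishes for some finite $T$.

{\it Step 3: Regularity.} The densities are smooth and positive in $\Pi$. By the regularity theory for almost minimizers (see \cite[Part III]{Ma}), $\partial G\cap\Pi$ is a smooth embedded curve, closed in $\Pi$ and possibly disconnected. We write its exterior normal as $(c,s)=(\cos\vartheta,\sin\vartheta)$, so that $s$ now carries a sign. In terms of arclength,
\begin{equation}\label{curve}
\dot t=-s,\qquad\dot\varphi=c,\qquad\dot\vartheta+(m-1)s\cot\varphi=H=w-Kc .
\end{equation}
By Step 2, $H$ is bounded. We study the curve near $\varphi=0$; the side $\varphi=\pi$ is analogous.

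We have $\dot c=(m-1)s^2\cot\varphi-sH$. So there is a small regular value $\varphi_0$ of $\varphi$ such that $\dot c\ge1$ whenever $\varphi\le\varphi_0$ and $|c|\le\frac12$. A component of $\partial G\cap\{0<\varphi<\varphi_0\}$ thus consists of at most three consecutive pieces, on which $c<-\frac12$, $|c|\le\frac12$ and $c>\frac12$. Its length is at most $1+4\varphi_0$. On it $\varphi$ has at most one critical point, which is a minimum, so it has an endpoint on $\{\varphi=\varphi_0\}$. It follows that only finitely many of these arcs meet any bounded set.

An arc which ends on $\{\varphi=0\}$ is a graph $t=u(\varphi)$ near that end. By \eqref{curve} we have $\frac d{d\varphi}(s\omega)=H\omega$, that is,
$$
\frac{s(\varphi)}\varphi=\int_0^1H(y\varphi)\Big(\frac{\sin y\varphi}{\sin\varphi}\Big)^{m-1}dy .
$$
Hence $s\to0$, $c\to\pm1$, and $H$ is continuous up to $\varphi=0$. Extend $u,c,H$ as even functions and $s$ as an odd function. If $H\in C^j$, then $s/\varphi$ and $s'=H-(m-1)s\cot\varphi$ are $C^j$. Then $s$, $c$, $u'=-s/c$ and $H=w-Kc$ are $C^{j+1}$. So $u$ is smooth.

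Finally, two arcs cannot end at the same point of $\{\varphi=0\}$. Otherwise two adjacent ones would bound a cusp of width $O(\varphi^2)$. Removing or filling this cusp for $\varphi<\varepsilon$ would decrease $\mathcal P$ by a quantity of order $\varepsilon^m$ and change $\mathcal V$ by $O(\varepsilon^{m+2})$, which contradicts minimality. Hence the even extension of $G$ has a smooth boundary in $\R\times\Sp^1$, and \eqref{curve} is equation \eqref{cyl}. \hfill$\Box$

\begin{theorem}\label{nec}
Let $\beta>0$ and $\alpha_1=0$. If $K\delta>m$, there is a critical set $E$ which is not a centered ball. If $\delta\ge1$, there is a critical set which is not an entire radial subgraph.
\end{theorem}

{\sl Proof:} Note that $\delta\ge1$ implies $K>m$ and $K\delta>m$. Let $G=\{\varphi<\Theta(t)\}$ be a minimizer of \eqref{planar}. Let $E$ be obtained by rotating $G$ about the $x_1$-axis, with $\varphi=\arccos\theta_1$. The $N-2$ rotational principal curvatures of $\partial E$ and all the $\kappa_i$ equal $s\cot\varphi$. So $E$ is a critical set by Lemma \ref{exist}.

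If $\int u\,\omega=0$, the quotient \eqref{planar} of the set $\{t<\varepsilon u(\varphi)\}$ equals that of $\{t<0\}$ times
$$
1+\frac{\varepsilon^2}2\int_0^\pi\big(u'^2-K\delta u^2\big)\omega\,d\varphi+O(\varepsilon^3),
$$
as in \cite[Section 4]{ABCMP}. For $u=\cos\varphi$ the integral is $(m-K\delta)\int u^2\omega<0$. Hence $E$ is not a centered ball.

Now let $\delta\ge1$, and suppose that $E$ is an entire radial subgraph. Then $\partial G$ is a single arc from $\varphi=0$ to $\varphi=\pi$, along which $t$ is nonincreasing, so $s\ge0$. It is not horizontal, so by uniqueness for \eqref{curve} the function $s$ does not vanish on any interval. Put $q:=\dot\vartheta-s\cot\varphi=w-Kc-ms\cot\varphi$ and
$$
Y:=e^{K(m-1)t/m}\,q\,\sin^m\varphi,\qquad Z:=e^{Kt/m}\big(\beta w-(K^2-m^2)c\big).
$$
From \eqref{curve} we get $m\dot\vartheta=w-Kc+(m-1)q$ and $\dot q=s(K\dot\vartheta-\delta w+mc)-mcq\cot\varphi$. Therefore
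\begin{align*}
m\dot Y&=s\,e^{K(m-2)t/m}\sin^m\varphi\;Z,\\
m\dot Z&=s\,e^{Kt/m}\big[m^2(\delta^2-1)w+(m-1)(K^2-m^2)q\big].
\end{align*}
Since $q$ is bounded, $Y$ vanishes at both ends of the arc. At the end $\varphi=\pi$, the height $t$ is minimal, so $c=1$ and $w\le K$ by \eqref{Lt}. There $e^{-Kt/m}Z\le m(m-K\delta)<0$. Hence $Y>0$ just before this end. Let $J$ be the maximal interval adjacent to this end on which $Y>0$. On $J$ the function $Z$ is nondecreasing, hence negative. So $Y$ is nonincreasing on $J$. This is impossible, since $Y=0$ at the initial point of $J$. \hfill$\Box$

\section{Main results}

In this section $E$ is a critical set and \eqref{ass} holds. We first prove that $E$ is starshaped, then we examine the origin, and finally we treat entire graphs.

\subsection{Starshapedness}

\begin{theorem}\label{star}
If $l\le k$ and $(k,l)\ne(0,0)$, then $c>0$ on $\Sigma$.
\end{theorem}

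{\sl Proof:} We call $\tau\in\R$ {\sl admissible} if

(a) $c>0$ on $\Sigma\cap\{t\ge\tau\}$, and

(b) $(2\tau-t,\theta)\in E$ whenever $(t,\theta)\in\overline E$ and $t>\tau$.

\noindent All large $\tau$ are admissible. Suppose that some number is not admissible, and let $\tau$ be the supremum of such numbers. Then $c>0$ on $\Sigma_\tau$, so that Lemma \ref{cap} applies, and
\begin{equation}\label{incl}
(2\tau-t,\theta)\in\overline E\qquad\mbox{whenever }(t,\theta)\in\overline E,\ t>\tau .
\end{equation}

{\it Step 1: $\tau$ satisfies {\rm (a)}.} Let $z=(\tau,\theta)\in\Sigma$. By \eqref{incl} we have $c(z)\ge0$. Suppose that $c(z)=0$. We claim that
\begin{equation}\label{third}
\Delta_\sigma c(z)\ge0 .
\end{equation}
At $z$ we have $\nabla t=\partial_t$ and $\nabla^2t=0$. So the second fundamental form of $\Sigma\cap\{t=\tau\}$ in $\Sigma$ vanishes at $z$. On this level set $c$ has a minimum at $z$. Hence $\nabla^2c(z)\ge0$ on the orthogonal complement of $\partial_t$. This complement contains the vectors $e_i$ with $\theta_i=0$.

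Next, let $\xi$ be the unit speed great circle with $\xi(0)=\theta$ and $\xi'(0)=\nu(z)$. For small $h$ and $y$, the point $(\tau+h,\xi(y))$ lies in $\overline E$ if and only if $y\le f(h)$, where $f\in C^3$ and $f(0)=f'(0)=0$. By \eqref{incl}, $f(h)\le f(-h)$ for $h>0$, and so $f'''(0)\le0$. The curve $h\mapsto(\tau+h,\xi(f(h)))$ lies in $\Sigma$, and its acceleration at $z$ is normal to $\Sigma$. Along it we have $c=-f'\langle\nu,\xi'\rangle$, with $\langle\nu,\xi'\rangle=1+O(h^2)$. Thus $\nabla^2c(\partial_t,\partial_t)=-f'''(0)\ge0$ at $z$. In view of \eqref{limit}, this proves \eqref{third}.

On the other hand, \eqref{Lc} and \eqref{cap2} give $\Delta_\sigma c(z)=\delta w-K\langle\nabla c,\nabla t\rangle<0$, a contradiction.

{\it Step 2: $\tau$ satisfies {\rm (b)}.} Otherwise there is $z_+=(t,\theta)\in\overline E$ with $t>\tau$ and $z_-=(2\tau-t,\theta)\in\Sigma$. If $z_+\in E$, then \eqref{incl} would make $z_-$ an interior point of $\overline E$. So $z_+\in\Sigma$, and the mirror image of $E$ touches $\Sigma$ from inside at $z_-$. The reflection is an isometry of the cylinder which preserves $\theta$. Hence $c(z_-)=-c(z_+)$, the values of $\kappa_i$ at $z_\pm$ agree if $\theta_i\ne0$, and $A(z_+)\ge A(z_-)$ when the tangent spaces are identified. Using \eqref{limit} we get $H(z_+)\ge H(z_-)$, that is,
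$$
w(t)-Kc(z_+)\ge w(2\tau-t)+Kc(z_+).
$$
This contradicts \eqref{cap1}.

{\it Step 3: Conclusion.} Since $\tau$ is admissible, there are numbers $\tau_j\uparrow\tau$ which are not. By compactness they satisfy (a) for large $j$. So there are points $(t_j,\theta^j)\in\overline E$ with $t_j>\tau_j$ and $(2\tau_j-t_j,\theta^j)\notin E$. Along a subsequence they converge to some $(t,\theta)$. Step 2 shows that $t=\tau$, and then $(\tau,\theta)\in\Sigma$. By Step 1, near this point $E$ is the region below a graph over the sphere. Hence $(2\tau_j-t_j,\theta^j)\in E$ for large $j$, a contradiction. So every $\tau$ is admissible. \hfill$\Box$

\medskip
When $c>0$ on $\Sigma$, a line $\R\times\{\theta\}$, traversed upwards, can only leave $E$ at a point of $\Sigma$. In particular it meets $\Sigma$ at most once.

\subsection{Proof of Theorem \ref{main}, parts (ii) and (iii)}

\begin{theorem}\label{graph}
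Let $l\le k$ and $(k,l)\ne(0,0)$. Then one of the following holds:
\\
{\bf (a)} $E$ is an entire radial subgraph;
\\
{\bf (b)} $l=k$, and $E=B_R(z)$ or $E=B_R(z)\cup B_R(-z)$, where $|z|=R$, and $z_i=0$ whenever $\alpha_i>0$.
\\
If $l+1\le k$, then $E$ is a centered ball.
\end{theorem}

{\sl Proof:} By Theorem \ref{star} we have $c>0$ on $\Sigma$.

First let $\delta\le0$. Let $T=\max_\Sigma t$ and $\varepsilon>0$. The function $c+\varepsilon(T-t)$ attains its minimum on $\Sigma$. At a minimum point, \eqref{Lt}, \eqref{Lc} and $\|A\|^2\ge H^2/m$ give
$$
0\le c\Big(\varepsilon H-\frac{H^2}m\Big)-\varepsilon Ks^2\le\frac{m\varepsilon^2}4-\varepsilon Ks^2 .
$$
So the minimum is at least $1-m\varepsilon/(4K)$. Letting $\varepsilon\to0$ we find $c\equiv1$, and $E$ is a centered ball.

Now let $0<\delta\le1$. Letting $\tau\to-\infty$ in Lemma \ref{cap} we obtain
$$
v:=c-\Gamma_*(t)\ge0\qquad\mbox{on }\Sigma .
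$$
For $\Gamma=\Gamma_*$ we have $D=m(1-\delta^2)\Gamma_*\ge0$. Let $U$ be a component of $\Sigma$. By Lemma \ref{dich} there are two cases.

{\bf 1.} Let $v>0$ on $U$. We show that $\inf_Uc>0$. As $t\to-\infty$, the functions $w,\Gamma_*,\Gamma_*',\Gamma_*''$ tend to $0$. So the polynomial $F(t,\cdot)$ converges to
$$
-(m-1)\,c\,(1-c^2)-\frac{K^2}mc^3 .
$$
Since $m>1$, there are $c_0>0$ and $t_1$ such that for $t\le t_1$ the function $F(t,\cdot)$ is decreasing on $[0,c_0]$, $\Gamma_*\le c_0/2$ and $w<K$. By Lemma \ref{key} and \eqref{Lt}, on $U_1:=U\cap\{t\le t_1\}$ we have
$$
Lt>0,\qquad\mbox{and}\qquad Lv\le0\ \mbox{ wherever }c\le c_0 .
$$
If $U_1$ is not empty, the function $v+\varepsilon(t_1-t)$ attains its minimum on $U_1$. If this happens at a point with $t<t_1$, then $Lv\ge\varepsilon Lt>0$ there, so that $c>c_0$ and $v>c_0/2$. Letting $\varepsilon\to0$ we get
$$
v\ge\min\Big\{\frac{c_0}2,\ \inf_{U\cap\{t=t_1\}}v\Big\}>0\qquad\mbox{on }U_1 .
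$$
Since $U\cap\{t\ge t_1\}$ is compact, it follows that $\inf_Uc>0$.

The hypersurface $U$ is the graph of a function $u$ on an open set $W\subset\Sp^{N-1}$, and $|\nabla_\theta u|=s/c$ is bounded. If $W\ne\Sp^{N-1}$, we follow a great circle from a point of $W$ to its first point outside $W$. Along this arc $u$ has a finite limit, which is impossible because $U$ is closed. Hence $W=\Sp^{N-1}$, $\Sigma=U$, and (a) holds.

{\bf 2.} Let $v\equiv0$ on $U$. By \eqref{slice}, $s$ does not vanish identically on $U$. Since $s^2D\equiv0$, we must have $\delta=1$. Equality in \eqref{CS} means that all the eigenvalues of $A$ and all the $\kappa_i$ equal $H/m=\Gamma_*'=c$. Put $R=(K+m)/(2\lambda)$, so that $c=|x|/(2R)$. Then the Euclidean principal curvatures of $U$ and the quotients ${\bf n}_i/x_i$ all equal $1/R$. Hence $z:=x-R{\bf n}$ is constant on $U$, $z_i=0$, and $|z|^2=|x|^2-2R|x|c+R^2=R^2$. So $U=\partial B_R(z)\setminus\{0\}$.

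If (a) fails, every component of $\Sigma$ is of this second kind, with the same $R$. No ray from the origin meets $\Sigma$ twice. So there are at most two components, and if there are two their centers are opposite. This is (b). \hfill$\Box$

\medskip
Conversely, the sets in (b) satisfy \eqref{EL} when $l=k$, because $x\cdot{\bf n}/|x|^2=1/(2R)$ on their boundary. Parts {\bf (ii)} and {\bf (iii)} of Theorem \ref{main} now follow from Theorems \ref{graph} and \ref{nec}.

\subsection{Proof of Theorem \ref{main}, part (i)}

\begin{theorem}\label{rigid}
Assume \eqref{ass}, \eqref{stab} and $(k,l)\ne(0,0)$. Then every critical set $\Omega$ is of the form $B_R(0)\cap O$.
\end{theorem}

{\sl Proof:} The case $\delta\le0$ is contained in Theorem \ref{graph}. Let $\delta>0$. The numbers $\beta$ and $m-K\delta$ are nonnegative, and they vanish together only if $k=l=0$. Hence $m(1-\delta^2)=m-K\delta+\beta\delta>0$. By Theorem \ref{graph}, $\Sigma$ is compact and connected, and $c>0$ on it.

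We now use \eqref{ode} with $\eta=\beta$. The graphs of its solutions foliate the $(t,c)$-plane. Let $\Phi(t,c)$ be the value at $0$ of the solution through $(t,c)$. The function $\Phi$ is continuous, and increasing in $c$. Let $\Gamma$ be the solution with $\Gamma(0)=\min_\Sigma\Phi(t,c)$. Then $c\ge\Gamma(t)$ on $\Sigma$, with equality at some point. By \eqref{D}, we have $D>0$ whenever $0<\Gamma<1$, and $D\ge0$ when $\Gamma=1$. Lemma \ref{dich} shows that $c\equiv\Gamma(t)$ and $s^2D\equiv0$ on $\Sigma$. Hence $s\equiv0$, that is, $t$ is constant on $\Sigma$. \hfill$\Box$

\medskip
Together with Theorem \ref{nec} this proves part {\bf (i)}, and the proof of Theorem \ref{main} is complete.

\begin{remark}\rm
Let $\alpha=0$ and $l<k$. The geometry of the sphere entered the proofs of this section only through the term $(N-2)s^2={\rm Ric}(\nu,\nu)$ in \eqref{Lc}, and only a lower bound for this term was used. So Theorems \ref{graph} and \ref{rigid} remain true for equation \eqref{cyl} on $\R\times M$, where $M$ is any closed connected manifold of dimension $N-1\ge2$ with ${\rm Ric}\ge N-2$.
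\end{remark}

\section{Applications}

We now return to the inequalities studied in \cite{ABCMP}. For $\alpha=0$, the two corollaries below go back to \cite{FLZ}.

\subsection{Isoperimetric inequalities}

\begin{corollary}\label{isop}
Let $N+\alpha>2$ and $l+N+\alpha>0$, and assume $k<l+1$, \eqref{stab} and \eqref{subcrit}. Then every $\Omega\subset O$ with $0<V(\Omega)<\infty$ satisfies
$$
P(\Omega)\ge\kappa_0^{\frac{l-k+1}{l+N+\alpha}}\big((l+N+\alpha)\,V(\Omega)\big)^{\frac{k+N+\alpha-1}{l+N+\alpha}} .
$$
Equality holds only if $\Omega=B_R(0)\cap O$ for some $R>0$, up to a null set.
\end{corollary}

{\sl Proof:} By Lemma \ref{exist} and Theorem \ref{rigid}, applied in the half-plane, the minimizers of \eqref{planar} are the sets $\{t<T\}$. Hence $\mathcal I=(K+\delta)^\gamma$, and the inequality follows from Lemma \ref{symm}. In case of equality, the set $G$ of that lemma is a minimizer. Then almost every spherical section of $\Omega$ is full for $t<T$ and empty for $t>T$. \hfill$\Box$

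\medskip
This closes the gap between the sufficient conditions and the necessary conditions found in \cite{ABCMP}.

\begin{remark}\rm
Let $k=l>0$. The proof of Theorem \ref{nec} and Theorem \ref{graph} show that the minimizer $\{\varphi<\Theta(t)\}$ of \eqref{planar} is a half-disc whose circular boundary passes through the origin. By Lemma \ref{symm}, the corresponding half-balls are isoperimetric in $\R^N_+$. For $\alpha=0$ this was proved in \cite{BBCLT}.
\end{remark}

\subsection{Caffarelli-Kohn-Nirenberg type inequalities}
Let $N+\alpha>2$, $1<p<q<\infty$ and $\frac1q>\frac1p-\frac1{N+\alpha}$. Let
$$
h:=a-1+\frac{N+\alpha}p>0,\qquad b:=h-\frac{N+\alpha}q,
$$
and consider the quotient
\begin{equation}\label{ckn}
\int_O|x|^{ap}|\nabla u|^p\sigma\,dx\,\Big/\Big(\int_O|x|^{bq}|u|^q\sigma\,dx\Big)^{p/q},\qquad u\in C_0^\infty(\R^N).
\end{equation}

\begin{corollary}\label{CKN}
The infimum of \eqref{ckn} equals its infimum over radial functions provided that
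\begin{equation}\label{FS}
h^2\Big(1+q-\frac qp\Big)\Big(\frac qp-1\Big)\le N+\alpha-1 .
\end{equation}
\end{corollary}

{\sl Proof:} Put $l=bq$ and $k=a+(1-\frac1p)l$. Then $K=(1+q-\frac qp)h$ and $\delta=(\frac qp-1)h>0$. The assumption on $q$ means $\beta>0$, and \eqref{FS} means $K\delta\le m$. So Corollary \ref{isop} applies. By the argument of \cite[Theorem 7.1]{ABCMP}, which uses only the isoperimetric inequality and the coarea formula, radially decreasing rearrangement with respect to $|x|^l\sigma\,dx$ does not increase $\int_O|x|^{pk+(1-p)l}|\nabla u|^p\sigma\,dx$. This is the numerator of \eqref{ckn}, and the denominator is unchanged. \hfill$\Box$

\subsection{The orthant}
Theorems \ref{graph} and \ref{rigid} and Corollaries \ref{isop} and \ref{CKN} include the case in which all the exponents $\alpha_1,\dots,\alpha_N$ are positive, considered in \cite[Section 7.3]{ABCMP}. For $p=2$, Corollary \ref{CKN} was obtained by Pagliarin \cite{Pa} when $q<4$ and one of the exponents vanishes. Note that Theorem \ref{nec} also needs a vanishing exponent. So we do not claim that the two thresholds of Theorem \ref{main} are optimal in the full orthant.

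\begin{thebibliography}{99}
\small

\bibitem{Al} {\sc A.D. Alexandrov}, A characteristic property of spheres. {\sl Ann. Mat. Pura Appl.} {\bf 58} (1962), 303--315.

\bibitem{ABCMP1} {\sc A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo, M.R. Posteraro}, Some isoperimetric inequalities on $\R^N$ with respect to weights $|x|^\alpha$. {\sl J. Math. Anal. Appl.} {\bf 451} (2017), 280--318.

\bibitem{ABCMP} {\sc A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo, M.R. Posteraro}, The isoperimetric problem for a class of non-radial weights and applications. {\sl J. Differential Equations} {\bf 267} (2019), 6831--6871. (We follow the numbering of the arXiv version of May 2018.)

\bibitem{BX} {\sc J. Bai, C. Xia}, An Alexandrov-type theorem in warped product manifolds with radial density (2026), arXiv:2608.08548.

\bibitem{BBCLT} {\sc W. Boyer, B. Brown, G. Chambers, A. Loving, S. Tammen}, Isoperimetric regions in $\R^n$ with density $r^p$. {\sl Anal. Geom. Metr. Spaces} {\bf 4} (2016), 236--265.

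\bibitem{Br} {\sc S. Brendle}, Constant mean curvature surfaces in warped product manifolds. {\sl Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 117} (2013), 247--269.

\bibitem{CR} {\sc A. Ca\~nete, C. Rosales}, Compact stable hypersurfaces with free boundary in convex solid cones with homogeneous densities. {\sl Calc. Var. PDE} {\bf 51} (2014), 887--913.

\bibitem{CM} {\sc F. Cavalletti, A. Mondino}, Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds. {\sl Invent. Math.} {\bf 208} (2017), 803--849.

\bibitem{DHHT} {\sc A. D\'iaz, N. Harman, S. Howe, D. Thompson}, Isoperimetric problems in sectors with density. {\sl Adv. Geom.} {\bf 12} (2012), 589--619.

\bibitem{DG} {\sc L. Di Giosia, J. Habib, L. Kenigsberg, D. Pittman, W. Zhu}, Balls isoperimetric in $\R^n$ with volume and perimeter densities $r^m$ and $r^k$, arXiv:1610.05830.

\bibitem{DEL} {\sc J. Dolbeault, M.J. Esteban, M. Loss}, Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces. {\sl Invent. Math.} {\bf 206} (2016), 397--440.

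\bibitem{FLZ} {\sc S. Fan, G.-D. Li, J. Zhang}, Symmetry and symmetry breaking for the general-$p$ Caffarelli-Kohn-Nirenberg inequality (2026), arXiv:2611.38792.

\bibitem{JS} {\sc F. Johne, L. Silini}, Alexandrov theorem for constant weighted mean curvature surfaces (2026), arXiv:2608.05119.

\bibitem{Kr} {\sc P. Kr\"oger}, On the spectral gap for compact manifolds. {\sl J. Differential Geom.} {\bf 36} (1992), 315--330.

\bibitem{MS} {\sc C. Maderna, S. Salsa}, Sharp estimates for solutions to a certain type of singular elliptic boundary value problems in two dimensions. {\sl Appl. Anal.} {\bf 12} (1981), 307--321.

\bibitem{Ma} {\sc F. Maggi}, Sets of finite perimeter and geometric variational problems. Cambridge University Press, 2012.

\bibitem{McC} {\sc J. McCuan}, Symmetry via spherical reflection. {\sl J. Geom. Anal.} {\bf 10} (2000), 545--564.

\bibitem{McG} {\sc I. McGillivray}, Some isoperimetric inequalities in the plane with radial power weights, arXiv:2104.01961.

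\bibitem{Mi} {\sc E. Milman}, Sharp isoperimetric inequalities and model spaces for the curvature-dimension-diameter condition. {\sl J. Eur. Math. Soc.} {\bf 17} (2015), 1041--1078.

\bibitem{MHH} {\sc F. Morgan, S. Howe, N. Harman}, Steiner and Schwarz symmetrization in warped products and fiber bundles with density. {\sl Rev. Mat. Iberoam.} {\bf 27} (2011), 909--918.

\bibitem{Pa} {\sc F. Pagliarin}, A sharp monomial Caffarelli-Kohn-Nirenberg inequality (2026), arXiv:2601.19359.

\bibitem{PP} {\sc L.E. Payne, G.A. Philippin}, Some maximum principles for nonlinear elliptic equations in divergence form with applications to capillary surfaces and to surfaces of constant mean curvature. {\sl Nonlinear Anal.} {\bf 3} (1979), 193--211.

\bibitem{Se} {\sc J. Serrin}, On surfaces of constant mean curvature which span a given space curve. {\sl Math. Z.} {\bf 112} (1969), 77--88.

\end{thebibliography}
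\end{document}
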